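\documentclass[a4paper,10pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{On multiplicative automatic functions over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the multiplicative automatic functions on the ring of integers of any global field, in any expanding base and with values in any monoid. This contains the theorems of Li and of Konieczny, Lema\'nczyk and M\"ullner on complex sequences. Apart from explicit sparse examples, a completely multiplicative automatic function with complex values is a Dirichlet character times at most two local characters. In positive characteristic, the Frobenius map produces further multiplicative examples, and we determine them as well.
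\end{abstract}

\section{Introduction}

This article is about functions that are both multiplicative and automatic. For complex sequences on $\mathbf N$ they are well understood. After partial results in \cite{SP11,Hu17,AG18}, Li \cite{Li19} showed that a completely multiplicative automatic sequence either is supported on the powers of one prime or has the form $\eta^{v_p(n)}\chi(n/p^{v_p(n)})$, with $\chi$ a Dirichlet character; see also \cite{KK19a}. Klurman and Kurlberg \cite{KK19b} and Konieczny \cite{Kon19} then proved the conjecture of Bell, Bruin and Coons \cite{BBC12} on sequences that are only multiplicative, and Konieczny, Lema\'nczyk and M\"ullner \cite{KLM20} classified these sequences completely. Building on that classification, Bell and Smertnig \cite{BS26} treated the coefficients of Mahler series in characteristic $0$. All these results concern sequences indexed by the integers, with values in a field.

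We remove both restrictions from the automatic classification. Automata also read Gaussian integers in base $-1+i$, coordinate vectors of algebraic integers in base $k$, and polynomials over a finite field \cite{ACG97,Rig08}. In each case there is a global field $K$ and a base $\beta\in K$, and the answer is governed by two sets of places,
$$V_\infty=\{v:|\beta|_v>1\},\qquad V_0=\{v:|\beta|_v<1\}.$$
Apart from explicit sparse examples, the completely multiplicative automatic functions with values in a field are exactly the functions
$$f(x)=\chi(x)\,\xi_\infty(x)\,\xi_0(x)$$
(Theorem 3). Here $\chi$ is a Dirichlet character. The factor $\xi_\infty$ is a character of finite order of $K_v^*$ if $V_\infty=\{v\}$, and it is absent if $V_\infty$ has several places. The same rule links $\xi_0$ to $V_0$. For $K=\mathbf Q$ we recover Li's theorem.

Theorem 2 gives the corresponding formula for multiplicative functions on number fields, with values in any monoid. In characteristic $p$ that formula fails, because the indicator of the $p$-th powers in $\mathbf F_p[t]$ is multiplicative and automatic. Theorem 1 covers all cases: a multiplicative function is automatic if and only if it has finitely many level sets and these are Boolean combinations of sets of four explicit kinds. To our knowledge these results are new for every $K\ne\mathbf Q$, and also for $K=\mathbf Q$ with general values, such as residues modulo $m$ or matrices. The proofs do not use the earlier classifications or any result on correlations of multiplicative functions.

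We first show that a multiplicative automatic function is constant on large pieces of some residue class, and we attach a character to it. Next we describe the part of the function that this character controls. We then show that the remaining set lies in finitely many geometric progressions or cosets of $K^{*p}$. The theorems follow by descent along the Frobenius map.

\section{Definitions, notation and basic propositions}

Let $K$ be a global field. A \emph{base} is an element $\beta\in K^*$, not a root of unity, with $|\beta|_v>1$ at every archimedean place. The sets $V_\infty$ and $V_0$ are then finite and non-empty. We put
$$R=\{x\in K:|x|_v\le1\text{ for all }v\notin V_\infty\},\qquad K_\infty=\prod_{v\in V_\infty}K_v,\qquad \|x\|=\max_{v\in V_\infty}|x|_v.$$
If $\beta$ is an algebraic integer, then $R$ is the ring of integers of $K$. If $K=\mathbf F(t)$ with $\mathbf F$ finite and $\beta$ is a polynomial, then $R=\mathbf F[t]$.

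The places outside $V_\infty$ are the \emph{primes} of $R$, and $V_0$ consists of those dividing $\beta$. For a prime $v$, we write $v(x)$ for the valuation and $O_v$ for the valuation ring of $K_v$. Ideals and fractional ideals are non-zero. The letter $p$ is reserved for the characteristic of $K$ when it is positive, and $A$ denotes $\mathbf Z$ or $\mathbf F_p$ accordingly. An element $x$ is \emph{large} if $|x|_v$ is large for every $v\in V_\infty$.

Besides the Chinese remainder theorem and weak approximation, we use the following classical facts \cite{CF67,Ros02}.
\begin{itemize}
\item[(F1)] A fractional ideal $\fa$ is discrete and cocompact in $K_\infty$. Hence its bounded subsets are finite, and if $U\subset K_\infty$ is open and non-empty, then $xU$ meets every coset of $\fa$ when $x$ is large enough.
\item[(F2)] The class group of $R$ is finite. The map $x\mapsto(\log|x|_v)_{v\in V_\infty}$ sends $R^*$, with finite kernel, onto a lattice in the hyperplane given by the product formula.
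\item[(F3)] If $|V_\infty|\ge2$ and $v\in V_\infty$, then every fractional ideal is dense in $K_v$ (strong approximation).
\item[(F4)] The principal primes with a generator in a given invertible residue class have positive Dirichlet density.
\item[(F5)] In characteristic $p$, only the constants lie in every $K^{p^j}$. If $\gamma\notin K^p$, then the differential $d\gamma$ has finitely many zeros.
\end{itemize}

\begin{definition}
Let $\fa$ be a fractional ideal and $D$ a set of representatives of $\fa/\beta\fa$. A function $F$ on $\fa$ is \emph{automatic} if it belongs to a finite set of functions that is stable under the \emph{digit maps} $g\mapsto g(\beta\,\cdot+d)$, $d\in D$. We identify sets with their indicator functions.
\end{definition}

The set $D_n=\{\sum_{i<n}d_i\beta^i:d_i\in D\}$ represents $\fa/\beta^n\fa$, and we regard its elements as words of length $n$. The \emph{states} of $F$ are the functions $F_{n,r}(x)=F(\beta^nx+r)$ with $r\in D_n$. A \emph{loop} of length $l\ge1$ at a state $g$ is a word $w\in D_l$ such that $g(\beta^lx+w)=g(x)$ for all $x$. The associated \emph{loop maps} $x\mapsto\beta^lx+w$ form a semigroup. For $C>0$ we put
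$$\cK_C(F)=\{F(\beta^n\,\cdot+r):\ n\ge0,\ r\in\fa,\ \|r/\beta^n\|\le C\}.$$

\begin{proposition}\label{kernel}
For every $C$ there is a finite set $T\subset\fa$ such that, for all $n$, each $r\in\fa$ with $\|r/\beta^n\|\le C$ lies in $D_n+\beta^nT$. A function $F$ is automatic if and only if $\cK_C(F)$ is finite for every $C$.
\end{proposition}

\begin{proof}
The sets $\beta^{-n}D_n$ are uniformly bounded, so all states lie in one $\cK_C(F)$. If $r=r'+\beta^nt$ with $r'\in D_n$ and $\|r/\beta^n\|\le C$, then $t$ is bounded, so it lies in a finite set $T$ by (F1). Thus the members of $\cK_C(F)$ are translates of states by elements of $T$.
\end{proof}

It follows that automaticity does not depend on $D$, and we always take $0\in D$. It is unchanged when $\beta$ is replaced by a power, and it is preserved by pointwise operations and by restriction to a smaller ideal. An automatic $F$ takes finitely many values, and the sequence of states $F(\beta^m\,\cdot)$ is eventually periodic in $m$.

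\begin{definition}
The \emph{basic sets} are the following subsets of $K$:
\begin{itemize}
\item[(B1)] $a+J$, where $a\in K$ and $J$ is a fractional ideal or $\{0\}$;
\item[(B2)] $\bigcup_{n\ge0}\beta^{ln}(a+J)$, with $a,J$ as in (B1) and $l\ge1$;
\item[(B3)] only if $V_\infty=\{v\}$: the sets $K\cap aU$, where $a\in K^*$ and $U$ is an open subgroup of finite index in $K_v^*$;
\item[(B4)] only in characteristic $p$: the cosets $aK^{*Q}$, where $a\in K^*$ and $Q$ is a power of $p$.
\end{itemize}
A function on $X\subset K$ is \emph{constructible} if it has finitely many level sets and each is the intersection of $X$ with a finite Boolean combination of basic sets. A \emph{geometric progression} is a set $\{a\beta^n:n\ge0\}$ with $a\in K^*$.
\end{definition}

\begin{proposition}\label{converse}
A constructible function on $\fa$ is automatic.
\end{proposition}

\begin{proof}
It suffices to treat the intersection $X$ of $\fa$ with a basic set. In the first two cases we may enlarge $\fa$ so that it contains $a+J$.

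For (B1), the states are $J$-periodic if $J\neq\{0\}$. If $J=\{0\}$, each is empty or a single point of a fixed bounded set.

For (B2), we have $X=Y\cup\beta^lX$ with $Y=a+J$. In base $\beta^l$, every state of $X$ is therefore a union of states of $Y$ and possibly $X$ itself.

For (B3), if $\rho$ is bounded, then $\beta^n(x+\rho)U=\beta^nxU$ for all $x\in\fa$ outside a fixed finite set. So there are finitely many states.

For (B4), Proposition \ref{kernel} in base $\beta^Q$ shows that $\fa$ is finitely generated, hence free, over $\mathbf F_p[\beta^Q]$. The submodule $X\cup\{0\}$ is saturated, so it is spanned by part of a basis. Take the $\mathbf F_p$-linear combinations of this basis as digits in base $\beta^Q$. Then every state of $X\cup\{0\}$ is this set itself or is empty.
\end{proof}

\begin{definition}
A set $X\subset R$ is \emph{negligible} if, for every $\eta>0$, there is an ideal $J$ such that $X$ meets a proportion at most $\eta$ of the classes modulo $J$.
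\end{definition}

Negligible sets are stable under finite unions, and under images and preimages by the maps $x\mapsto ax+b$ with $a,b\in R$, $a\ne0$.

\begin{proposition}\label{small}
{\rm(a)} A subgroup $P$ of finite index in $R$ with $\beta^lP\subset P$ for some $l\ge1$ contains an ideal.

{\rm(b)} A negligible automatic set $X\subset R$ misses a residue class modulo some $\beta^n$.
\end{proposition}

\begin{proof}
(a) Two different powers of $\beta^l$ act in the same way on $R/P$. Their difference generates an ideal contained in $P$.

(b) Otherwise all sets in $\cK_1(X)$ are non-empty, and some finite set $T$ meets each of them. Given $J$, choose representatives $y$ of $R/J$ and then $n$ with $\|y/\beta^n\|\le1$ for all of them. Each $y$ lies in $X-\beta^nT$. So $X$ meets a proportion at least $1/|T|$ of the classes modulo $J$, a contradiction.
\end{proof}

\begin{definition}
Let $M$ be a monoid, $\ff$ an ideal of $R$, and $R_1=\{z\in R\setminus\{0\}:z\equiv1\bmod\ff\}$. A function $f:R\to M$ is \emph{multiplicative modulo $\ff$} if $f(1)=1$ and $f(zy)=f(z)f(y)$ whenever $z\in R_1$, $y\in R\setminus\{0\}$ and $zR+yR=R$. It is \emph{multiplicative} if this holds with $\ff=R$, and \emph{completely multiplicative} if moreover the identity holds for all non-zero $z,y$.
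\end{definition}

The value at $0$ affects neither automaticity nor constructibility, and we ignore it.

Suppose that $f$ is multiplicative modulo $\ff$ and takes finitely many values. Let $M_f$ be the set of values which, for every ideal $J$, are taken at some element of $R_1$ coprime to $J$. Any two such values are taken at coprime elements, so $M_f$ is a finite commutative monoid. There is an ideal $I_0\subset\beta\ff$ such that $f(z)\in M_f$ for all $z\in R_1$ coprime to $I_0$.

The \emph{idempotent of $f$} is the product $\eps$ of all idempotents of $M_f$. Every element of $M_f$ has an idempotent power, so $\Gamma=\eps M_f$ is an abelian group with identity $\eps$. When $M$ is the multiplicative monoid of a field, $\eps$ is $0$ or $1$.

\section{The character of a multiplicative automatic function}

In this section $f:R\to M$ is automatic and multiplicative modulo $\ff$. We show that $\eps f$ is a product of local characters on the elements of $R_1$ that avoid finitely many primes.

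\begin{proposition}\label{periodic}
Let $\cC$ be a minimal non-empty set of states of $f$ that is stable under the digit maps. There is an ideal $I$ such that
$$Z(g,\delta)=\{x\in R:g(x+\delta)\ne g(x)\}$$
is negligible for all $g\in\cC$ and $\delta\in I$.
\end{proposition}

\begin{proof}
Fix $g=f_{m,r_0}\in\cC$. Let $\Lambda$ be the group generated by the differences of two loops of equal length at $g$. We first show that $\Lambda$ contains an ideal.

Given finitely many elements $y\in R$, choose $n$ with $\|y/\beta^n\|\le1$ for all of them. Write $y=r+\beta^nt$ with $r\in D_n$ and $t\in T$, as in Proposition \ref{kernel}. By minimality of $\cC$, there are $j\le|\cC|$ and $w\in D_j$ such that $r+\beta^nw$ is a loop of length $n+j$ at $g$. Two elements $y$ with the same triple $(t,j,w)$ are congruent modulo $\Lambda$. The number of triples is bounded, so $\Lambda$ has finite index. Composing with a fixed loop of length $l$ gives $\beta^l\Lambda\subset\Lambda$. By Proposition \ref{small}, $\Lambda$ contains an ideal $I_1$.

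Let $q\in R_1$ be a prime element coprime to $\beta I_1$. The loop maps at $g$ permute the finite set $R/qR$, so they induce a group of permutations. This group contains the translations by $\Lambda$, and hence is transitive. So for every $b\in R$ there is a loop map $\phi$ with $q\mid\beta^m\phi(b)+r_0$. In other words, we can write $g=f_{n,r}$ with $r\in D_n$ and $\beta^nb+r=qr'$, $r'\in R$. Then
\begin{equation}\label{dilate}
g(qx+b)=f(q)\,f(\beta^nx+r')\qquad\text{for all $x$ outside one class modulo $q$.}
\end{equation}
Fix such a choice for each $b$, and call $f(\beta^n\,\cdot+r')$ the \emph{type} of $b$.

By (F4) there are infinitely many pairwise coprime such $q$. By (F2), after multiplying them by units of $R_1$, we may assume that they become arbitrarily large. By (F1) there is $C_1$, independent of $q$, such that every class modulo $q$ has a representative $b$ with $\|b/q\|\le C_1$. If $\|b/q\|\le C_1+1$ and $\|1/q\|\le1$, then $r'/\beta^n$ is bounded. The type of such a $b$ therefore lies in a fixed set $\cK_C(f)$, of cardinality $s$, say.

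Let $\delta_0,\dots,\delta_s\in R$, and take $q$ so large that $\|\delta_i/q\|\le1$ for all $i$. For each representative $b$, two of the elements $b+\delta_i$ have the same type. Hence there is one pair $i\ne j$ which, for infinitely many $q$, has this property for a proportion at least $(s+1)^{-2}$ of the representatives. By \eqref{dilate}, the set $\{y:g(y+\delta_i)\ne g(y+\delta_j)\}$ then misses a proportion at least $(s+1)^{-2}/2$ of the classes modulo $q^2$, for infinitely many $q$. By the Chinese remainder theorem it is negligible.

Thus the group $P_g=\{\delta:Z(g,\delta)\text{ is negligible}\}$ has index at most $s$, and $P=\bigcap_{g\in\cC}P_g$ has finite index. Since
$$Z(g,\beta\delta)=\bigcup_{d\in D}\big(d+\beta Z(g(\beta\,\cdot+d),\delta)\big),$$
we have $\beta P\subset P$. By Proposition \ref{small}, $P$ contains an ideal.
\end{proof}

For a prime $v$, let $U_v$ be the group of units of $O_v$ congruent to $1$ modulo $\ff O_v$.

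\begin{proposition}\label{character}
{\rm(a)} There are a finite set $S$ of primes, containing those dividing $I_0$, and a continuous homomorphism $\chi:K_\infty^*\times\prod_{v\in S}U_v\to\Gamma$ such that $\eps f(z)=\chi(z)$ for all $z\in R_1$ coprime to $S$.

{\rm(b)} There is a set of primes of positive density, each generated by some $q\in R_1$ with $\eps f(q)=f(q)$.
\end{proposition}

\begin{proof}
Take $1\in D$, and choose $m_0\ge1$ with $v(\beta^{m_0})\ge v(\ff)$ for all $v\in V_0$. Choose $\cC$ among the states reachable from $f_{m_0,1}$. It contains a state $g=f_{m,r_0}$ with $m\ge m_0$ and $r_0\equiv1\bmod\beta^{m_0}$. Let $I$ be given by Proposition \ref{periodic}.

(a) Since $\cK_1(g)$ is finite, there is a point $x_0\in R$ at which any two of its members that differ only on a negligible set take the same value. Therefore, for every $n$,
$$g(\beta^nx_0+r)=g(\beta^nx_0+r')\qquad\text{if }r\equiv r'\bmod I\text{ and }\|r/\beta^n\|,\|r'/\beta^n\|\le1.$$
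Put $J=\beta^mII_0$ and let $S$ be the set of its prime divisors. Choose $a\in R_1$ coprime to $S$ with $a\equiv r_0\bmod\beta^m$. Let $U$ be a non-empty open set whose closure is compact and lies in $\beta^m\{x:\|x-x_0\|<1\}$. The last formula shows that
\begin{equation}\label{constant}
f\text{ is constant on }(a+J)\cap\beta^nU\text{ for each sufficiently large }n.
\end{equation}
Choose a non-empty open set $U'$ and an open neighbourhood $W$ of $1$ in $K_\infty^*$ with $WU'\subset U$.

Let $R_2$ be the set of elements of $R_1$ coprime to $S$, and put $h=\eps f:R_2\to\Gamma$. We claim that
\begin{equation}\label{close}
h(y)=h(y')\qquad\text{if }y,y'\in R_2,\quad y\equiv y'\bmod J,\quad y'/y\in W.
\end{equation}
Indeed, for large $n$, (F1) gives $z\in R_2$ coprime to $yy'$ with $yz\equiv a\bmod J$ and $yz\in\beta^nU'$. By \eqref{constant} we have $h(y)h(z)=h(y')h(z)$, and we cancel $h(z)$.

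Now let $y,y'\in R_2$ be arbitrary, and take a large $z\in R_2$ coprime to $yy'$. By (F1) there is $y''\in yzW$, coprime to $y'$, with $y''\equiv yz\bmod J$. Using \eqref{close} twice,
$$h(yy')h(z)=h(yzy')=h(y''y')=h(y'')h(y')=h(y)h(z)h(y').$$
So $h$ extends to a homomorphism on the group of fractions of $R_2$, which is $\{u\in K^*:u\in U_v\text{ for all }v\in S\}$. This group is dense in $K_\infty^*\times\prod_{v\in S}U_v$, and $h$ is trivial near $1$ by \eqref{close}. Hence $h$ extends continuously.

(b) Choose $z\in R_2$ with $f(z)=\eps$, and a set $\Delta\subset I$ of representatives of $R/z^2R$. For every $x\in R$ there is $\delta\in\Delta$ such that $y=\beta^m(x+\delta)+r_0$ is congruent to $z$ modulo $z^2$. Then $y\neq0$, the quotient $y/z$ is coprime to $z$, and $g(x+\delta)=\eps f(y/z)$.

So the automatic set $\{x:\eps g(x)\ne g(x)\}$ lies in the negligible set $\bigcup_{\delta\in\Delta}Z(g,\delta)$. By Proposition \ref{small}, $\eps f=f$ on a class modulo a power of $\beta$ contained in $r_0+\beta^mR$. That class contains an invertible residue class lying in $R_1$, and (F4) applies.
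\end{proof}

\section{The generic part}

We keep the assumptions on $f$. In this section and the next, we study $f$ on one coset of $K^{*Q}$. Here $Q$ is a power of $p$, possibly $1$, and $Q=1$ in characteristic $0$. Fix $c\in K^*$ and put
$$\fa=\{y\in K:cy^Q\in R\},\qquad F(y)=f(cy^Q)\quad(y\in\fa),\qquad f_Q(z)=f(z^Q)\quad(z\in R).$$
The set $\fa$ is a fractional ideal. Since $c(\beta^nx+r)^Q=\beta^{nQ}cx^Q+cr^Q$, Proposition \ref{kernel} shows that $F$ and $f_Q$ are automatic. Moreover, $f_Q$ is multiplicative modulo $\ff$.

Let $\eps_Q$ be the idempotent of $f_Q$, and let $S$ and $\chi$ be given by Proposition \ref{character} for $f_Q$. We enlarge $S$ so that $c$ is a unit at every prime outside it. We call $z$ an \emph{exact divisor} of $y\in\fa\setminus\{0\}$ if $z\in R_1$, $z$ is coprime to $S$, and $v(z)=v(y)$ at every prime dividing $z$. In that case $y/z\in\fa$ and
\begin{equation}\label{exact}
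F(y)=f_Q(z)\,F(y/z).
\end{equation}
The \emph{generic part} of $F$ is the automatic function $G=\eps_QF$.

\begin{proposition}\label{equivariant}
If $y$ and $y'=uy$ are non-zero elements of $\fa$ and $u\in U_v$ for all $v\in S$, then $G(y')=\chi(u)G(y)$.
\end{proposition}

\begin{proof}
Suppose first that no prime outside $S$ divides both $y$ and $y'$. Choose $z\in R_1$ coprime to $S$ with $v(z)=v(y)$ at each prime $v\notin S$ dividing $yy'$, and put $z'=uz$. Both $z$ and $z'$ are exact divisors of $zy'=z'y$. By \eqref{exact}, $\chi(z)G(y')=\chi(z')G(y)$.

In general, compare $y$ and $y'$ with an element of $\fa$ that is close to $y$ at the primes of $S$ and shares no other prime with $yy'$.
\end{proof}

Let $\chi_\infty$ be the restriction of $\chi$ to $K_\infty^*$, and put $H(y)=\chi_\infty(y)^{-1}G(y)$.

\begin{proposition}\label{generic}
There is an ideal $J\subset\beta R$ such that, for every $m\ge0$, the function $y\mapsto H(\beta^my)$ on $\fa\setminus\beta\fa$ depends only on $y$ modulo $J\fa$. If $|V_\infty|\ge2$, then $G=H$. In all cases $H$ is automatic and $G$ is constructible.
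\end{proposition}

\begin{proof}
Write $y\sim y'$ if $y'/y$ lies in the open subgroup of $\prod_{v\in S}U_v$ on which $\chi$ is trivial. By Proposition \ref{equivariant}, $H(y)=H(y')$ when $y\sim y'$. Each representation $g=G_{n,r}$ of a state gives a formula
$$g(x)=\chi_\infty(x+\rho)\,a(x)\quad(x\ne-\rho),\qquad \rho=r/\beta^n,\quad a(x)=\chi_\infty(\beta^n)H(\beta^nx+r).$$
We have $a(x)=a(x')$ whenever $x+\rho\sim x'+\rho$. In particular, $a$ is locally constant for the topology defined by $S$.

Consider two representations of the same state, with data $(\rho,a)$ and $(\rho',a')$, and let $x\ne-\rho,-\rho'$. There are large elements $x'\in\fa$ arbitrarily close to $x$ at $S$, and for them $\chi_\infty(x'+\rho)=\chi_\infty(x'+\rho')$. Hence $a(x)=a'(x)$.

Suppose now that $\rho\ne\rho'$. We show that $a$ is periodic. Let $x,x'\ne-\rho,-\rho'$ be congruent modulo a high power of each prime of $S$, the power being independent of $x$ and $x'$. Put
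$$S_1=\{v\in S:|x+\rho|_v\ge|\rho-\rho'|_v\}.$$
At the other primes of $S$ we have $|x+\rho'|_v\ge|\rho-\rho'|_v$. Take $x''\in\fa$ very close to $x'$ at $S_1$ and very close to $x$ at $S\setminus S_1$. Then $x+\rho\sim x''+\rho$ and $x''+\rho'\sim x'+\rho'$, so $a(x)=a(x'')=a(x')$.

Suppose in addition that $|V_\infty|\ge2$. Let $v\in V_\infty$ and $t\in K_v^*\setminus\{1\}$. By (F3) there is $x'\in\fa$, close to $x$ at $S$, such that $(x'+\rho)/(x'+\rho')$ is close to $t$ at $v$. By (F2) there is a unit $\omega$ with $|\omega|_v<1$ and $|\omega|_w>1$ at the other places $w\in V_\infty$. Add to $x'$ a high power of $\omega$ times a non-zero element of $\fa$ that is small at $S$. This preserves the previous conditions, and it makes $(x'+\rho)/(x'+\rho')$ close to $1$ at those places $w$. Comparing the two formulas for $g(x')$ gives $\chi_\infty(t)a(x)=a(x)$. Thus the values of $a$ are fixed by $\chi_\infty(K_\infty^*)$.

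Call $\rho$ \emph{special} if it comes from a state all of whose representations have this same $\rho$. There are finitely many states, and so finitely many special values. Choose $n_0$ with $\beta^{n_0}\rho\in\fa$ for all of them. The functions $a$ attached to one state agree wherever they are defined. So there is a single ideal $J_1$ such that $a$ is $J_1\fa$-periodic for every representation whose $\rho$ is not special.

Let $y\in\fa\setminus\beta\fa$ and $n=m+n_0+1$, and write $\beta^my=\beta^nx+r$ with $r\in D_n$. Since $r\notin\beta^{m+1}\fa$, the value $r/\beta^n$ is not special. As $H(\beta^my)=\chi_\infty(\beta^n)^{-1}a(x)$, the first assertion holds with $J=\beta^{n_0+1}J_1$. If $|V_\infty|\ge2$, this value is fixed by $\chi_\infty(K_\infty^*)$, so $G=H$.

If $|V_\infty|=1$, the level sets of $\chi_\infty$ are of type (B3). So $H$ is automatic in both cases, and $H(\beta^m\,\cdot)$ is eventually periodic in $m$. By the first assertion, the level sets of $H$ are finite unions of sets of types (B1) and (B2). Hence $G$ is constructible.
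\end{proof}

\section{The exceptional set}

In this section we locate the automatic set
$$E=\{y\in\fa\setminus\{0\}:F(y)\ne G(y)\}.$$
If $z$ is an exact divisor of $y\in E$, then $f_Q(z)$ commutes with $\eps_Q$, so \eqref{exact} gives
\begin{equation}\label{divisor}
y/z\in E\qquad\text{and}\qquad \eps_Qf_Q(z)\ne f_Q(z).
\end{equation}
In characteristic $p$, we call $Q$ \emph{stable} if $\eps_{Qe}=\eps_Q$ for every power $e$ of $p$. The finite monoids $M_{f_Q}$ decrease as $Q$ grows, so every sufficiently large $Q$ is stable. In characteristic $0$ we declare $Q=1$ stable.

A state of $E$ is \emph{branching} if it has two distinct loops $w,w'$ of the same length. We fix one such pair for each branching state. An element $\xi$ of the completion $\varprojlim\fa/\beta^n\fa$ has an infinite expansion in digits. Its \emph{path} is the sequence of states $E_{n,r}$ with $r\equiv\xi\bmod\beta^n\fa$.

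\begin{proposition}\label{branching}
If $Q$ is stable, then $E$ has no non-empty branching state. In characteristic $p$, for every $Q$, the elements of $E$ whose paths contain a branching state lie in finitely many cosets of $K^{*p}$.
\end{proposition}

\begin{proof}
Let $E_{n,r}$ be branching, with loops $w,w'$ of length $l$. Let $x\in\beta^nE_{n,r}+r$, and put $\delta=\beta^n(w-w')$. Modulo any power of a prime $v\notin S$, the loop maps induce a group of permutations preserving the image of $E_{n,r}$. This group contains the translation by $w-w'$ and its conjugates, hence all translations by $(w-w')A[\beta^l]$. Therefore
\begin{equation}\label{line}
x+\delta A[\beta^l]\text{ lies in the closure of $E$ in $K_v$, for every prime }v\notin S.
\end{equation}

In characteristic $0$, put $e=1$. Apart from a set of density zero, the primes $v$ are unramified of degree one, and $\delta$ is a unit at $v$. For these primes $\mathbf Z$ is dense in $O_v$, so \eqref{line} gives $y\in E$ with $v(y)=e$.

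In characteristic $p$, suppose that $x/\delta$ is not constant. Write $x/\delta=\gamma^e$, where $e$ is a power of $p$ and $\gamma\notin K^p$. The primes of residue degree at least two over $\mathbf F_p(\beta^{pl})$ have density zero. For each other prime $v$ at which $\gamma$ is integral, there is $\lambda\in\mathbf F_p[\beta^{pl}]$ with $v(\gamma+\lambda)\ge1$. Since $d(\gamma+\lambda)=d\gamma$, this valuation is $1$ for all but finitely many $v$, by (F5). Apply \eqref{line} to $x+\delta\lambda^e=\delta(\gamma+\lambda)^e$. Again, for all $v$ outside a set of density zero, there is $y\in E$ with $v(y)=e$.

In either case we deduce that $\eps_{Qe}\ne\eps_Q$. Indeed, Proposition \ref{character}(b) for $f_{Qe}$ provides one of these primes with a generator $q\in R_1$ such that $\eps_{Qe}f_Q(q^e)=f_Q(q^e)$. But $q^e$ is an exact divisor of $y$, so $\eps_Qf_Q(q^e)\ne f_Q(q^e)$ by \eqref{divisor}.

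In characteristic $0$ this is absurd. In characteristic $p$, a non-empty branching state is infinite, so $x/\delta$ can be chosen non-constant, and $Q$ is not stable. For arbitrary $Q$, the case $e=1$ is impossible, so $x\in\beta^n(w-w')K^{*p}$. There are finitely many such cosets.
\end{proof}

\begin{proposition}\label{exceptional}
If $Q$ is stable, then $E$ lies in finitely many geometric progressions. In characteristic $p$, for every $Q$, the set $E$ lies in finitely many cosets of $K^{*p}$.
\end{proposition}

\begin{proof}
Let $s$ be the number of states of $E$, and let $E'$ be the set of elements of $E$ whose paths contain no branching state.

\emph{Limits of $E'$.} Let $\xi\in K$ be a limit of elements of $E'$ in $\varprojlim\fa/\beta^n\fa$. Its path contains no branching state. Take a state that it visits infinitely often, and a shortest loop $w$ at that state, of length $l\le s$. If $w'$ is another loop there, of length $l'$, then $l$ copies of $w'$ form the same word as $l'$ copies of $w$. So the expansion of $\xi$ ends in $www\cdots$, and
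\begin{equation}\label{denominator}
\xi\in(1-\beta^l)^{-1}\fa\qquad\text{for some }1\le l\le s.
\end{equation}

\emph{Pumping.} Let $x\in E$, say $x\in\beta^m\fa\setminus\beta^{m+1}\fa$. Two states on its path, at positions between $m+1$ and $m+s+1$, coincide. Let $E_{n,r}$ be the first, and let $w$ be the resulting loop, of length $l$. Put
$$c_0=r+\frac{\beta^nw}{1-\beta^l},\qquad c_1=x-c_0.$$
Iterating the loop map on $(x-r)/\beta^n$ shows that
$$x_j=c_0+c_1\beta^{lj}\in E\qquad(j\ge0).$$
We have $c_0\ne0$, because $c_0\equiv x\not\equiv0$ modulo $\beta^n$ in the completion. Also, $c_0/\beta^m$ lies in a finite set independent of $x$. It is therefore enough to prove that $c_1=0$ when $Q$ is stable, and that $c_1/c_0\in K^p$ in characteristic $p$.

Suppose that one of these two assertions fails. In the first case $E=E'$ by Proposition \ref{branching}. In the second case, replace $l$ by $pl$ in the definition of $x_j$. Since $c_0$ and $c_1$ are linearly independent over $K^p$, the $x_j$ then lie in distinct cosets of $K^{*p}$. In both cases, by Proposition \ref{branching},
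\begin{equation}\label{few}
\text{for each }z\in K^*,\text{ only finitely many }x_j/z\text{ lie in }E\setminus E'.
\end{equation}

\emph{A common exact divisor.} Let $S'\supset S$ be a finite set of primes outside which $c_0$, $c_1$ and $1-\beta^i$ for $1\le i\le s$ are units. For $v\in V_0$, the valuation $v(x_j)$ is eventually $v(c_0)$. For any other prime $v$ and any index $j_0$, we have $v(x_j)=v(x_{j_0})$ on an infinite arithmetic progression of indices starting at $j_0$. Moreover, $x_j$ becomes large as $j\to\infty$.

By the product formula, on any infinite progression where the valuations at a given finite set of primes containing $S'$ are constant, some $x_j$ has a new prime divisor. By induction we obtain distinct primes $v_1,\dots,v_N\notin S'$ and exponents $e_i\ge1$ such that $v_i(x_j)=e_i$ for all $i$ and all $j$ in one infinite progression.

Take for $N$ the order of the ray class group of $R$ modulo $\ff$, which is finite by (F2). Then a non-empty subproduct of the ideals $v_i^{e_i}$ has a generator $z\in R_1$. This $z$ is an exact divisor of infinitely many $x_j$. By \eqref{divisor} and \eqref{few}, infinitely many $x_j/z$ lie in $E'$. They converge to $c_0/z$, which has a pole at a prime outside $S'$. This contradicts \eqref{denominator}.
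\end{proof}

\section{Conclusion}

We now combine the two previous sections. Throughout, $K$ is any global field, $\beta$ is any base and $M$ is any monoid.

\begin{theorem}
A function $f:R\to M$ that is multiplicative, or only multiplicative modulo some ideal, is automatic if and only if it is constructible.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{converse}. Let $f$ be automatic.

The injective map $y\mapsto cy^Q$ sends each basic set to the intersection of $cK^Q$ with a finite union of basic sets. This is clear for (B1), (B2) and (B4), and also when $Q=1$. For (B3) in characteristic $p$, let $\pi$ be a uniformizer of $K_v$. Every open subgroup of finite index contains some group $W_N=\pi^{N\mathbf Z}(1+\pi^NO_v)$, and $y\in W_N$ if and only if $y^Q\in W_{QN}$. Hence $f$ is constructible on $R\cap cK^{*Q}$ whenever the corresponding $F$ is constructible.

Suppose that $Q$ is stable. By Propositions \ref{generic} and \ref{exceptional}, $F$ agrees with a constructible function outside finitely many geometric progressions. It is eventually periodic along each of them, because it is automatic. So $F$ is constructible. Taking $c=1$ finishes the proof in characteristic $0$.

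In characteristic $p$, we descend from a stable value of $Q$. Suppose that $f$ is constructible on $R\cap c'K^{*pQ}$ for every $c'$. By the same two propositions, $f$ agrees on $R\cap cK^{*Q}$ with a constructible function outside finitely many cosets of $K^{*pQ}$. So it is constructible on $R\cap cK^{*Q}$. After finitely many steps we reach $Q=1$.
\end{proof}

The next two theorems make the answer explicit.

\begin{definition}
A function on $R\setminus\{0\}$ is \emph{standard} if it has the form
$$g(x)\,\xi_\infty(x)\,\xi_0(x)\,u(v(x)),$$
where $g:R\to M$ is periodic modulo an ideal and the other factors are as follows.
\begin{itemize}
\item The factor $\xi_\infty$ occurs only if $V_\infty=\{w\}$. It is a continuous homomorphism from $K_w^*$ to a finite group contained in $M$.
\item The last two factors occur only if $V_0=\{v\}$. Then $\xi_0$ is a continuous homomorphism from $K_v^*$ to such a group, and $u$ is an eventually periodic sequence in $M$.
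\end{itemize}
The identity of these groups may be any idempotent of $M$.
\end{definition}

Standard functions are constructible. Indeed, for $y\notin\beta R$, the value of the last two factors at $\beta^my$ is eventually periodic in $m$ and periodic in $y$ modulo a fixed ideal.

\begin{theorem}
Let $f:R\to M$ be multiplicative, and assume that $K$ is a number field or that $f$ is completely multiplicative. Then $f$ is automatic if and only if it agrees with a standard function outside finitely many geometric progressions, along each of which it is eventually periodic. If $|V_\infty|\ge2$, then $f$ is automatic if and only if it is standard.
\end{theorem}

\begin{proof}
The functions described are constructible, hence automatic. Conversely, let $f$ be automatic. If $f$ is completely multiplicative, then $\eps=\eps^Q$ lies in $M_{f_Q}\subset M_f$, so $\eps_Q=\eps$ for every $Q$. Under either assumption, therefore, $Q=1$ is stable. We take $c=Q=1$.

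By Proposition \ref{exceptional}, $E$ lies in finitely many geometric progressions. By \eqref{divisor} it is stable under multiplication by units, whereas a geometric progression contains at most one associate of a given element. So $E$ is empty if $|V_\infty|\ge2$, by (F2). It remains to show that $G=\eps f$ is standard.

Write $\chi=\prod_w\chi_w$ over $w\in V_\infty\cup S$. For $v\in S$, choose pairwise coprime elements $\pi_v\in R$ that have valuation $1$ at $v$ and $0$ at the other primes of $S$. The values $f(\pi_v^j)$ for different $v$ commute with each other and with $\Gamma$. Apply Proposition \ref{equivariant} to $x$ and $\prod_{v\in S}\pi_v^{v(x)}$. This gives
$$H(x)=\prod_{v\in S}\varphi_v(x),\qquad \varphi_v(x)=\chi_v\big(x/\pi_v^{v(x)}\big)\,u_v(v(x)),\qquad u_v(j)=f(\pi_v^j)\prod_{w\ne v}\chi_w(\pi_v)^{-j}.$$

Let $v\in S$ with $V_0\ne\{v\}$, and let $J$ be as in Proposition \ref{generic}. Given $x$, choose $x'\in R$ very close to $x$ at $v$, and very close to $1$ at the other primes that lie in $S$ or divide $J$. Then $x'\notin\beta R$ and $\varphi_v(x)=H(x')$. By Proposition \ref{generic}, $\varphi_v$ is periodic modulo a power of $v$. We let $g$ be the product of all these $\varphi_v$.

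If $V_0=\{v\}$, then $u_v(i+m\,v(\beta))$ differs from $H(\beta^m\pi_v^i)$ by a factor in $\Gamma$ that is periodic in $m$. Since $H$ is automatic, $u_v$ is eventually periodic. We take $u=u_v$ and $\xi_0(x)=\chi_v(x/\pi_v^{v(x)})$.

Finally, $G=\chi_\infty H$, and $G=H$ if $|V_\infty|\ge2$. So $G$ is standard.
\end{proof}

In particular, when $V_0$ and $V_\infty$ both have several places, the automatic functions in Theorem 2 are exactly the periodic ones. By a \emph{Dirichlet character} of $R$ we mean a periodic completely multiplicative function with values in a field.

\begin{theorem}
A completely multiplicative function $f$ from $R$ to a field is automatic if and only if one of the following holds.
\begin{itemize}
\item[\rm(i)] We have $f=\chi\,\xi_\infty\xi_0$, where $\chi$ is a Dirichlet character. Here $\xi_\infty$ is a continuous character of finite order of $K_w^*$ if $V_\infty=\{w\}$, and is $1$ otherwise. Likewise $\xi_0$ is such a character of $K_v^*$ if $V_0=\{v\}$, and is $1$ otherwise.
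\item[\rm(ii)] We have $|V_\infty|=1$, and $f$ vanishes at all non-units.
\item[\rm(iii)] We have $|V_\infty|=1$ and $V_0=\{v\}$. The value $f(x)$ is a root of unity when $xR$ is a power of $v$, and is $0$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
The functions in (i) are standard. When $|V_\infty|=1$, the group $R^*$ is finite. So the support is finite in (ii), and in (iii) it is a finite union of geometric progressions along which $f$ is periodic. All these functions are therefore automatic.

Conversely, let $f$ be automatic. Suppose that $\eps=1$, so that $f=G$. In the previous proof the factors $\varphi_v$ are then completely multiplicative. Hence $g$ is a Dirichlet character, and $u(j)=\eta^j$ with $\eta$ zero or a root of unity. If $\eta=0$, the factor $\xi_0(x)u(v(x))$ is itself a Dirichlet character. Otherwise it is a character of finite order of $K_v^*$. This gives (i).

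Suppose that $\eps=0$. Then $E$ is the support of $f$. It contains $1$, so $|V_\infty|=1$, and it lies in finitely many geometric progressions. If it contains no non-unit, we have (ii). If $x\in E$ is a non-unit, then two powers of $x$ lie in the same progression, so a positive power of $x$ is a positive power of $\beta$. Hence $E$ is exactly the set of divisors of the powers of $\beta$. Apply the same observation to a generator of a principal power of a prime $v\in V_0$. It gives $V_0=\{v\}$. Since $f$ takes finitely many values, we have (iii).
\end{proof}

\begin{remark}[Examples]
A multiplicative $k$-automatic sequence extends to $\mathbf Z$ by $f(-n)=f(n)$. With $M=\mathbf C$, Theorems 3 and 2 then give the classifications of \cite{Li19} and \cite{KLM20}.

On $\mathbf Z[i]$, a character can be modified at $1+i$ in the bases $-1+i$ and $2$, and at $3$ in base $3$, but at no prime in base $5$. On $\mathbf Z[\sqrt2]$, the sign of the norm is automatic in no base. On $\mathbf F[t]$, the products $\chi\xi_\infty$ are, on monic polynomials, the characters of Hayes \cite{Hay65} multiplied by $\zeta^{\deg x}$ for a root of unity $\zeta$.
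\end{remark}

\begin{remark}[Characteristic $p$]
The assumption in Theorem 2 cannot be dropped. For $Q>1$, the indicator of the $Q$-th powers in $\mathbf F[t]$ is multiplicative and automatic, but it is not of the stated form.

For values in a field, this example is typical. If all $\eps_Q$ vanish, then $f$ is supported on finitely many geometric progressions. Otherwise let $Q$ be least with $\eps_Q=1$. At each lower level $E$ is the whole support, so by Proposition \ref{exceptional}, $f$ is supported on finitely many cosets of $K^{*Q}$. Moreover, $f(x^Q)$ equals its generic part, which is standard by the proof of Theorem 2.
\end{remark}

\begin{remark}[Orders]
Theorem 1 also covers a subring $R'$ of finite index in $R$ that contains $\beta$, such as $\mathbf Z[\beta]$ when $K=\mathbf Q(\beta)$. Adjoin a zero to $M$, and extend a multiplicative function on $R'$ by this zero. The extension is multiplicative modulo the conductor of $R'$. If the original function is automatic, so is the extension, as one sees by applying Proposition \ref{kernel} in $R'$ and splitting $R$ into cosets of $R'$.
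\end{remark}

\section{Acknowledgement}

Several ideas used above come from earlier work. The distinction between states with and without two loops goes back to Cobham's study of sparse automatic sets \cite{Cob72}. Konieczny \cite{Kon19} used the additive structure of non-sparse automatic sets to obtain divisibility information about multiplicative sequences, and pumping is also used in \cite{KLM20}. The production of new prime divisors in Proposition \ref{exceptional} is the usual argument for linear recurrences, going back to P\'olya \cite{Pol21}. Coincidences between states are the starting point of Klurman and Kurlberg \cite{KK19b}, who then apply a theorem of Elliott and Kish. The factorization into local terms in Theorem 2 follows the one over $\mathbf Z$ in \cite{KLM20}.

Our theorems do not contain the extensions over $\mathbf Z$ to Mahler series \cite{BS26} or to asymptotically automatic sequences \cite{Kon23}, which go in other directions.

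\end{document}
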